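# Thermalization and discontinuous condensation of a photon gas in a polymeric host with frozen disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study theoretically a two-dimensional photon gas coupled to dye molecules whose transition energies are frozen by a solid host. The ensemble spectra then need not obey the Kennard–Stepanov law, and low cavity loss no longer guarantees thermalization. For the multimode rate equations with arbitrary disorder and Förster transfer, we bound the deviation from the Bose–Einstein distribution at all photon numbers. The bound is sharp at zero loss. At small loss we prove that a stable condensate, with a cloud at the host temperature, exists above an explicit pump threshold. The sign of one explicit coefficient decides whether this condensate grows continuously. For a harmonic trap we derive an exact criterion for a discontinuous onset. When it holds in a shallow trap pumped on the blue side of the fluorescence band, no pure ground-mode condensate exists above threshold. A suitable pump spectrum removes these effects of the disorder.

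## 1. Introduction

Bose–Einstein condensation has been achieved with atoms [1], exciton-polaritons [2] and photons. Photons were first thermalized [3] and condensed [4] in microcavities filled with liquid dye, and more recently in semiconductor cavities [5]. The mechanism rests on the Kennard–Stepanov law, by which absorption and emission rates differ by a Boltzmann factor [6].

Schmitt *et al.* [7] replaced the liquid by a cured polymer. They confirmed the law to within ±150 K and observed thermal cavity spectra at low photon number. At strong pumping they saw a central spot about six times wider than the ground mode, but bleaching prevented them from identifying it as a condensate.

A polymer differs from a liquid in a way that matters here. Each molecule equilibrates its vibrations quickly, but its transition energy is fixed by its surroundings for longer than the fluorescence lifetime [8]. Such inhomogeneous broadening spoils the ensemble Kennard–Stepanov law [9]. The kinetic theory of photon condensates covers cavity loss [10,11] and spatial hole burning [12–14], but assumes a single molecular transition energy. Energetic disorder has been included for polaritons, where equilibrium was assumed [15]. To our knowledge, the thermalization and condensation of photons in a frozen host have not been derived.

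Here we assume the Kennard–Stepanov law only for individual molecules. We obtain a quantitative thermalization theorem that extends through the condensed regime, prove that a stable condensate exists, and determine how it sets in. The onset can be discontinuous because red-shifted molecules act as a saturable absorber. Saturable absorbers are a classical cause of laser bistability [16], carrier localization has been identified as one in quantum-dash lasers [17], and a weakly pumped dye reservoir gives a nonlinearity of this sign in a photonic dimer [18]. In the present case a uniformly pumped dye provides the absorber itself. All results concern the rate equations below, and we report no measurements or simulations.

Chapter 2 sets up the model and chapter 3 treats the dye in free space. Chapter 4 contains the results for the cavity, and chapter 5 concludes.

## 2. Theoretical scheme

We consider finitely many modes of one polarization, with energies $\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$, occupations $n_m$ and loss rate $\kappa$. The molecules are grouped into finitely many classes $j$ according to position, orientation and environment. Class $j$ contains $M_j$ molecules with zero-phonon energy $\xi_j$ and excitation probability $f_j$. They are pumped at a rate $p_j>0$ proportional to the pump power $P$. They decay into all non-cavity channels, including non-radiative ones, at a rate $\Gamma_j>0$.

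The emission and absorption rates of one molecule obey
$$A_{mj}=E_{mj}\,e^{\beta(\epsilon_m-\xi_j)},\qquad \beta=1/k_BT,$$
and every mode couples to at least one class. The Förster rates $W_{jk}\ge0$ obey detailed balance, $M_jW_{jk}e^{-\beta\xi_j}=M_kW_{kj}e^{-\beta\xi_k}$. We use the mean-field equations of [12], without intermode coherence, extended to this ensemble:
$$\dot n_m=-\kappa n_m+\sum_jM_jJ_{mj},\qquad J_{mj}=E_{mj}(n_m+1)f_j-A_{mj}n_m(1-f_j),\tag{1}$$
$$\dot f_j=p_j(1-f_j)-\Gamma_jf_j-\sum_mJ_{mj}+\sum_k\Big[\frac{M_k}{M_j}W_{kj}f_k(1-f_j)-W_{jk}f_j(1-f_k)\Big].\tag{2}$$
Every steady state has $0<f_j<1$ and $n_m>0$.

With $q_j=e^{\beta(\epsilon_0-\xi_j)}$, we define fugacities of the modes, the molecules and the pump:
$$\zeta_m=\frac{n_m\,e^{\beta(\epsilon_m-\epsilon_0)}}{n_m+1},\qquad z_j=\frac{f_j}{q_j(1-f_j)},\qquad v_j=\frac{p_j}{\Gamma_jq_j}.\tag{3}$$
The photons are Bose–Einstein distributed at temperature $T$ exactly when $\zeta_m$ is independent of $m$.

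In these variables $J_{mj}=(1-f_j)q_jE_{mj}(n_m+1)(z_j-\zeta_m)$. Let $\alpha_m=\sum_jM_j(1-f_j)A_{mj}$ be the absorption rate of mode $m$, and let $\langle\cdot\rangle_m$ be the average over classes weighted by the terms of this sum. The steady-state equations become
$$\zeta_m=\eta_m\langle z\rangle_m,\qquad \eta_m=\frac{\alpha_m}{\alpha_m+\kappa},\tag{4}$$
$$\Gamma_j(v_j-z_j)+\sum_mE_{mj}(n_m+1)(\zeta_m-z_j)+\sum_kW_{jk}(1-f_k)(z_k-z_j)=0.\tag{5}$$
For a single class, (4) is the loss-corrected distribution of [10,11].

## 3. Properties of dye molecules with frozen site energies

By a *uniform film* we mean the following special case. The site energies $\xi_j$ occur with areal densities $\rho_j$. All molecules share the decay rate $\Gamma$, a smooth emission profile $e(\epsilon-\xi_j)>0$ and the absorption profile $a(x)=e^{\beta x}e(x)$. There is no Förster transfer, and the pump is spatially uniform with photon energy $\epsilon_p$. Then $p_j=P\,a(\epsilon_p-\xi_j)$, and hence
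$$v_j\propto e(\epsilon_p-\xi_j).\tag{6}$$
The pump fugacity thus follows the *emission* profile at the pump energy.

In [7] the pump lies on the blue flank of the fluorescence band and the cut-off on its red flank. We express this as a condition.

**(S)** There are at least two site energies. With increasing $\xi_j$, $e(\epsilon_p-\xi_j)$ strictly increases and $e(\epsilon_0-\xi_j)$ strictly decreases.

Outside the cavity, $z_j=v_j$. The ratio of ensemble fluorescence to absorption is then $e^{-\beta(\epsilon-\epsilon_0)}\langle v\rangle_\epsilon$, with weights $\rho_j(1-f_j)a(\epsilon-\xi_j)$. Its logarithmic derivative gives the spectral temperature:
$$\frac1{k_BT_{\rm spec}}=\beta-\frac{{\rm Cov}_\epsilon\big(v,\,(\ln e)'(\epsilon-\xi)\big)}{\langle v\rangle_\epsilon}.\tag{7}$$
If (S) holds and $\ln e$ is strictly concave, both arguments of the covariance increase with $\xi$, so the film appears hotter than the host. This is the known effect of inhomogeneous broadening [9], written in our variables.

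As an example, take $e(x)\propto e^{-(x+\lambda)^2/2w^2}$ with $w^2=2\lambda k_BT$, Gaussian site energies of mean zero and variance $\sigma^2$, and $f_j\ll1$. With $\chi=\sigma^2/(\sigma^2+w^2)$, the weights are Gaussian with mean $\chi(\epsilon-\lambda)$ and variance $\chi w^2$. Averaging (6) gives
$$\frac{T}{T_{\rm spec}}=1-\frac{\chi\,[\epsilon_p+\lambda-\chi(\epsilon-\lambda)]}{2\lambda(1+\chi)}.\tag{8}$$
For illustration we set $T=300$ K and $\lambda=2k_BT$, and take from [7] the wavelengths 542 nm (zero-phonon line), 532 nm (pump) and 584 nm (cut-off). At the cut-off, (8) gives about 320 K for $\sigma=k_BT/2$ and 390 K for $\sigma=k_BT$. Both lie within the uncertainty of the spectral temperature in [7], where $\sigma$ was not measured.

We call a pump *balanced* if all $v_j$ are equal. For a pump spectrum $S(\epsilon)$, equation (6) becomes
$$v_j\propto\int S(\epsilon)\,e^{\beta\epsilon}\,e(\epsilon-\xi_j)\,d\epsilon .$$
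A Wien spectrum $S\propto e^{-\beta\epsilon}$ covering the band is therefore balanced for every distribution of site energies. A single line at the fluorescence maximum is balanced to first order in $\xi$. In the Gaussian example, two lines at $-\lambda\pm w$ with equal $Se^{\beta\epsilon}$ give
$$v\propto e^{-\xi^2/2w^2}\cosh(\xi/w)=1-\xi^4/12w^4+\dots$$

## 4. Thermalization and condensation of the photon gas in the microcavity

We first bound the deviation from equilibrium in the general model. For a steady state, put $S_j=E_{0j}(n_0+1)$ and
$$\theta=\max_j\frac{\Gamma_j}{\Gamma_j+S_j},\qquad \Lambda=\max_j\frac{\sum_{m\ge1}(1-\eta_m)E_{mj}(n_m+1)}{\Gamma_j+S_j}.$$

**Theorem 1.** *In every steady state, all $z_j$ and all $\zeta_m/\eta_m$ lie between*
$$z_-=\frac{\zeta_0-\theta\max(\zeta_0-v_{\min},0)}{1+\Lambda}\qquad\text{and}\qquad z_+=\zeta_0+\theta(v_{\max}-\zeta_0).\tag{9}$$
*For $\kappa=0$ this gives*
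$$\max_m\zeta_m-\min_m\zeta_m\le\theta\,(v_{\max}-v_{\min}),\tag{10}$$
*and the factor $\theta$ cannot be improved.*

*Proof.* Write $\theta_j=\Gamma_j/(\Gamma_j+S_j)$, and choose $j$ with the largest $z_j$. By (4), $\zeta_m\le z_j$ for all $m$, so every term in the two sums of (5) is non-positive. Hence $v_j\ge z_j\ge\zeta_0$. Keeping only the first term of (5) and the term $m=0$ gives $z_j\le\theta_jv_j+(1-\theta_j)\zeta_0\le z_+$.

Now choose $j$ with the smallest $z_j$. The transfer terms are non-negative, and (4) gives $\zeta_m-z_j\ge-(1-\eta_m)z_j$. Using this for $m\ge1$ in (5) yields $(1+\Lambda)z_j\ge\theta_jv_j+(1-\theta_j)\zeta_0$, so $z_j\ge z_-$. By (4), $\zeta_m/\eta_m$ is an average of the $z_j$, which proves (9).

For $\kappa=0$ we have $\eta_m=1$ and $\Lambda=0$. At the smallest $z_j$, equation (5) now gives $v_j\le z_j\le\zeta_0$. Thus $z_+-z_-=\theta(v_{\max}-v_{\min})$.

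For sharpness, take three modes and two classes with equal $\Gamma_j$, equal $E_{0j}$ and no transfer. Let mode $m=1,2$ couple only to class $m$. Then $\zeta_m=z_m=\theta v_m+(1-\theta)\zeta_0$, so (10) is an equality. Such states exist with $v_1\ne v_2$: choose $z_1<\zeta_0<z_2$ close together and satisfying (4) for $m=0$, then solve for $v_1,v_2$. ∎

Equation (10) shows two routes to equilibrium, neither of which uses the ensemble Kennard–Stepanov law. The pump may be balanced, or a large condensate may make $\theta$ small. Reabsorption alone does not give exact equilibrium, however many cycles a photon undergoes.

**Proposition 2.** *Consider a uniform film satisfying (S), with $\ln e$ strictly concave and position-independent couplings $E_{mj}=e(\epsilon_m-\xi_j)$. Even for $\kappa=0$, no steady state is Bose–Einstein distributed at the host temperature.*

*Proof.* Suppose $\zeta_m=\zeta$ for all $m$. By (5), $z_j-\zeta$ has the sign of $v_j-\zeta$. By (4), the numbers $c_j=M_j(1-f_j)q_j(z_j-\zeta)$ satisfy $\sum_jc_jE_{0j}=\sum_jc_jE_{1j}=0$. They do not all vanish, so they change sign exactly once, from negative to positive, as $\xi_j$ increases.

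Strict concavity makes $E_{1j}/E_{0j}$ strictly increasing in $\xi_j$. Choose $t$ between its values on the negative and the positive $c_j$. Then $\sum_jc_j(E_{1j}-tE_{0j})>0$, a contradiction. ∎

We next turn to high photon numbers in the general model. With $\omega_j=M_j\Gamma_jq_j/(1+q_j)$, define
$$R=\sum_j\omega_j(v_j-1),\qquad D=\sum_j\omega_j\frac{1+q_jv_j}{1+q_j}\Big[\frac{\Gamma_j(v_j-1)}{E_{0j}}-1\Big].\tag{11}$$
The quantity $R$ is the net pump flux when all $z_j=1$. It increases linearly with $P$ and vanishes at a power $P_c$. Let $\bar n_m=(e^{\beta(\epsilon_m-\epsilon_0)}-1)^{-1}$, and let $N_c=\sum_{m\ge1}\bar n_m$ be the equilibrium critical number.

**Theorem 3.** *Assume $E_{0j}>0$ for all $j$, and let $P$ range over a compact interval of positive powers around $P_c$. There is a number $n_*$, independent of $P$ and $\kappa$, such that the following holds for all sufficiently small $\kappa>0$.*

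*(a) Steady states with $n_0=n\ge n_*$ correspond one-to-one to the zeros of a function*
$$H(n)=\kappa(n+N_c)-R+\frac Dn+O\big(n^{-2}+\kappa n^{-1}+\kappa^2\big).\tag{12}$$
*In each of them, $n_m=\bar n_m+O(\kappa+1/n)$ for $m\ge1$.*

*(b) Such a state is exponentially stable if $H'(n)>0$. It has exactly one unstable eigenvalue if $H'(n)<0$.*

*(c) For fixed $P>P_c$ and $\kappa\to0$, there is a stable condensate with $n_0=R/\kappa+O(1)$ and $n_m=\bar n_m+O(\kappa)$.*

*(d) Let $P$ be near $P_c$. If $D(P_c)<0$, there is at most one steady state with $n_0\ge n_*$. It is stable and varies continuously with $P$. If $D(P_c)>0$, no stable steady state lies in the range*
$$n_*\le n_0<n_f,\qquad n_f=\sqrt{D/\kappa}\,\big[1+O(\sqrt\kappa)\big],\tag{13}$$
*and at least three steady states coexist when $2\sqrt{\kappa D}+O(\kappa)<R<D/2n_*$.*

*Proof of (a).* For large $n$ we have $\theta=O(1/n)$, so (9) gives $\zeta_m\le1+O(1/n)$. The occupations with $m\ge1$ are therefore bounded, and $\Lambda=O(1/n)$. Applying (9) again gives $z_j=1+O(1/n)$ for every such steady state.

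Put $u=1/(n+1)$, so that $\zeta_0=1-u$. Near $z=1$, equation (4) expresses $n_m$ for $m\ge1$ analytically through $z$. Multiplying (5) by $u/E_{0j}$ gives
$$z_j=1-u+u\,\Phi_j(z)/E_{0j},$$
where $\Phi_j$ is the left side of (5) without the term $m=0$. It is analytic, with $\Phi_j(1)=\Gamma_j(v_j-1)+O(\kappa)$. By the implicit function theorem there is a unique solution near $z=1$. It is analytic in $(u,\kappa,P)$ and satisfies
$$z_j=1+u\Big[\frac{\Gamma_j(v_j-1)}{E_{0j}}-1\Big]+O(u^2+\kappa u).\tag{14}$$
Equation (4) then gives the stated occupations.

Only the equation $\dot n_0=0$ remains. The total excitation number $X=\sum_mn_m+\sum_jM_jf_j$ obeys $\dot X=-H$, where
$$H=\kappa\sum_mn_m-\sum_jM_j\Gamma_jq_j\frac{v_j-z_j}{1+q_jz_j}.$$
Since all other time derivatives vanish, the remaining equation is $H=0$. At $z_j=1$, the $j$th term of the last sum has value $\omega_j(v_j-1)$ and derivative $-\omega_j(1+q_jv_j)/(1+q_j)$. Inserting (14) gives (12). Because $H-\kappa n$ is analytic in $u$ and $\kappa$, we also obtain
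$$H'=\kappa-\frac{D+O(\kappa+1/n)}{n^2},\qquad H''=\frac{2D+O(\kappa+1/n)}{n^3}.\tag{15}$$

*Proof of (b).* Collect the variables $M_jf_j$ and $n_m$ ($m\ge1$) in a vector $Y$, and linearize: $\delta\dot Y=B\,\delta Y+b\,\delta n$. The only non-zero entries of $b$ are
$$b_j=M_j(1-f_j)q_jE_{0j}(1-z_j)=O(1/n).$$
The off-diagonal entries of $B$ are
$$B_{mj}=E_{mj}(n_m+1)+A_{mj}n_m,\qquad B_{jm}=M_j(1-f_j)q_jE_{mj}\big(e^{\beta(\epsilon_m-\epsilon_0)}-z_j\big),$$
and the transfer entries $W_{kj}(1-f_j)+(M_j/M_k)W_{jk}f_j$. All are non-negative for large $n$.

Let $\mathbf 1$ be the row vector of ones, and let $\ell$ be the row vector with $\ell_j=p_j+\Gamma_j$ and $\ell_m=\kappa$. The column sums of $B$ are
$$-(\mathbf 1B)_j=\ell_j+E_{0j}(n+1)+A_{0j}n,\qquad -(\mathbf 1B)_m=\ell_m .$$
Let $\tau$ be the row vector equal to 1 on molecules and 2 on modes. Then
$$-(\tau B)_m\ge\sum_jB_{jm},\qquad -(\tau B)_j\ge E_{0j}n-\sum_mB_{mj}.$$
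For large $n$, both exceed a constant $c>0$ independent of $n$, $P$ and $\kappa$.

A matrix with non-negative off-diagonal entries and $\tau B<0$ for some $\tau>0$ has its spectrum in the open left half-plane, and $e^{Bt}\ge0$ entrywise [19]. Therefore $C=-B^{-1}=\int_0^\infty e^{Bt}dt\ge0$, and $|(s-B)^{-1}|\le C$ entrywise for ${\rm Re}\,s\ge0$. Multiplying $-\tau B\ge c\mathbf 1$ and $-\mathbf 1B\ge\ell$ by $C$ gives
$$\mathbf 1C\le(2/c)\mathbf 1,\qquad 0\le\ell C\le\mathbf 1.$$

The linearized balance equation is $\delta\dot n+\mathbf 1\,\delta\dot Y=-\kappa\,\delta n-\ell\,\delta Y$. Eliminating $\delta Y$ shows that the eigenvalues with ${\rm Re}\,s\ge0$ are the zeros of
$$\Delta(s)=s+\kappa+(s\mathbf 1+\ell)(s-B)^{-1}b .$$
Along the curve constructed in (a), $dY/dn=Cb$, so $\Delta(0)=\kappa+\ell Cb=H'$. The resolvent identity gives
$$\Delta(s)=H'+s\,[1+\varphi(s)],\qquad\varphi(s)=(\mathbf 1-\ell C)(s-B)^{-1}b .$$
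Here $|\varphi|\le\mathbf 1C|b|=O(1/n)$, which is at most $1/2$ once $n_*$ is large.

If $H'>0$, a zero would satisfy $s=-H'/(1+\varphi)$ and have negative real part, so there is none. If $H'<0$, then $|s\varphi|<|s+H'|$ on the imaginary axis and on large semicircles. By Rouché's theorem there is exactly one zero in the right half-plane and none on its boundary.

*Proof of (c) and (d).* For fixed $R>0$, equation (12) has a zero $n=R/\kappa+O(1)$, at which $H'=\kappa+O(\kappa^2)>0$. This proves (c).

For (d), enlarge $n_*$ so that the error terms in (15) are small compared with $|D|$. If $D<0$, then $H'>0$ for all $n\ge n_*$, and the claim follows. If $D>0$, then $H$ is strictly convex with its minimum at $n_f$, and $H(n_f)=2\sqrt{\kappa D}-R+O(\kappa)$. Part (b) gives (13). In the stated window, $H(n_*)>0>H(n_f)$ and $H(\infty)=\infty$. There are thus exactly two zeros, one unstable and one stable.

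To find a third state, consider the compact convex set $0\le f_j\le1$, $n_m\ge0$, $X\le X_{\max}$. For large $X_{\max}$ the flow does not leave this set and has no zero on its boundary. By the Brouwer degree, the indices of its zeros, normalized to $+1$ for a stable one, sum to $+1$. The two states found contribute $-1$ and $+1$, so another exists, necessarily with $n_0<n_*$. ∎

Neither the transfer rates nor the couplings to excited modes enter $R$ or $D$. They affect only $n_*$ and the error terms.

To determine the sign of $D$ at $P_c$, average with weights $\omega_j$, so that $\langle v\rangle=1$, and put $f_j^*=q_j/(1+q_j)$. Then
$$\frac D{\sum_j\omega_j}={\rm Cov}\Big(v,\frac\Gamma{E_0}\Big)+\Big\langle f^*(v-1)^2\frac\Gamma{E_0}\Big\rangle-1-\langle f^*(v-1)\rangle\ \ge\ {\rm Cov}\Big(v,\frac\Gamma{E_0}\Big)-2.\tag{16}$$
A balanced pump gives $D<0$. Under (S) with position-independent couplings, the covariance is positive. It scales with the very large ratio $\Gamma/E_0$, so even weak disorder gives $D>0$. The stable condensate then has a minimum size that diverges as $\kappa\to0$.

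The constant $n_*$ becomes very large if some molecules barely couple to the ground mode, as in the wings of a wide harmonic trap. We therefore treat that geometry separately, at arbitrary loss.

Take a uniform film with couplings $|\psi_m(\mathbf r)|^2e(\epsilon_m-\xi_j)$. Here $\psi_m$ are the normalized oscillator modes of trap frequency $\Omega$, with energies up to a fixed $\epsilon_{\max}$. As in the threshold analyses of [12,13], we pass to the limit of many weakly coupled molecules. Only macroscopically occupied modes then act back on the dye, through $I_m=n_m|\psi_m|^2$. With $e_{mj}=e(\epsilon_m-\xi_j)$ and $a_{mj}=a(\epsilon_m-\xi_j)$,
$$f_j(\mathbf r)=\frac{p_j+\sum_ma_{mj}I_m}{p_j+\Gamma+\sum_m(a_{mj}+e_{mj})I_m},\qquad G_m=\int|\psi_m|^2\sum_j\rho_j\big[e_{mj}f_j-a_{mj}(1-f_j)\big]d^2r .$$
By (1), a steady state in this limit is defined by $G_m\le\kappa$ for all $m$, with equality for the macroscopic modes. Below threshold, (4) reads $\zeta_m=\eta_m\langle v\rangle_{\epsilon_m}$. Even at vanishing loss, the cloud therefore has the temperature (7).

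The unsaturated gain at energy $\epsilon$ is $g(\epsilon)=\sum_jg_j(\epsilon)$, with
$$g_j(\epsilon)=\rho_j\frac{e(\epsilon-\xi_j)p_j-a(\epsilon-\xi_j)\Gamma}{p_j+\Gamma}.$$
It strictly increases with $P$. Let $\kappa>0$, and suppose that the cut-off reaches threshold first, at $P=P_1$. That is, $g(\epsilon_0)=\kappa>g(\epsilon)$ for $\epsilon_0<\epsilon\le\epsilon_{\max}$. Write $g_j=g_j(\epsilon_0)$ and define
$$h_j=\frac{e_{0j}+a_{0j}}{p_j+\Gamma},\qquad Q=-\sum_jg_jh_j\Big|_{P_1}.$$
For a single class, $Q$ is twice the dissipative interaction coefficient of [18].

**Theorem 4.**

*(a) If $Q<0$, a ground-mode condensate grows continuously from $P_1$.*

*(b) If $Q>0$, there are $I_*,\delta>0$, independent of $\Omega$, such that every steady state with $P_1<P<P_1+\delta$ has $\sup_{\mathbf r}\sum_mI_m\ge I_*$.*

*(c) Suppose $Q>0$ and (S) holds, and fix $P_2>P_1$. For sufficiently small $\Omega$, no steady state with $P_1\le P\le P_2$ has the ground mode as its only macroscopic mode.*

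*(d) Under (S), $Q>0$ for all sufficiently small $\kappa$.*

*Proof.* Let $I=\sum_mI_m$. Expanding $f_j$ gives the local gain at the cut-off energy as
$$g(\epsilon_0)+\sum_mI_m\big[Q(\epsilon_m)+O(I)\big],\qquad Q(\epsilon)=-\sum_jg_j(\epsilon)h_j .\tag{17}$$

(a) At small intensity and $P$ near $P_1$, all excited modes are below threshold. The ground mode has $G_0=g(\epsilon_0)+Q(\epsilon_0)\,n_0\int|\psi_0|^4+O(n_0^2)$. The implicit function theorem gives a solution of $G_0=\kappa$ with $n_0\propto P-P_1$ to leading order.

(b) Choose $\epsilon'>\epsilon_0$ such that $Q(\epsilon)\ge Q/2$ on $[\epsilon_0,\epsilon']$ for $P$ near $P_1$. On $[\epsilon',\epsilon_{\max}]$, the gain $g$ at $P_1$ stays below $\kappa$ by a fixed margin. If $\sup I<I_*$, with $I_*$ and $\delta$ small, modes in this second range remain below threshold and have $I_m=0$. By (17), the local gain at the cut-off is then at least $g(\epsilon_0)>\kappa$ everywhere. Hence $G_0>\kappa$, a contradiction. None of these choices involves the mode functions.

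(d) We rewrite
$$g_j=\rho_je_{0j}q_j\frac{v_j-1}{1+q_jv_j},\qquad h_j=\frac{e_{0j}}\Gamma\,\frac{1+q_j}{1+q_jv_j}.$$
By (S), for each $P$ there is an $h_*>0$ with $e_{0j}\ge\Gamma h_*$ where $v_j<1$, and $e_{0j}\le\Gamma h_*$ where $v_j>1$. Consequently
$$g_j(h_j-h_*)<0\qquad\text{whenever }v_j\ne1.\tag{18}$$
At threshold $\sum_jg_j=\kappa$, so $Q=-\sum_jg_j(h_j-h_*)-\kappa h_*$. This is positive at $\kappa=0$. Since $P_1$ and $Q$ depend continuously on $\kappa$, it remains positive for small $\kappa$.

(c) If only the ground mode is macroscopic, the local gain at the cut-off is $\gamma(I)=\sum_jg_j/(1+h_jI)$. By (18),
$$\frac{d^2}{dI^2}\Big[(1+h_*I)(\gamma-\kappa)\Big]=\sum_j\frac{2g_jh_j(h_j-h_*)}{(1+h_jI)^3}<0 .$$
For $P\ge P_1$, the difference $\gamma-\kappa$ is positive at small $I>0$; at $P=P_1$ this uses $\gamma'(0)=Q>0$. It tends to $-\kappa$ at large $I$. By the concavity just shown, it changes sign exactly once.

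Let $x$ be the central intensity, and let $t$ be the squared radius in oscillator units. The ground mode has radial weight $e^{-t}dt$, and $I=xe^{-t}$. Hence
$$G_0(x)=\frac1x\int_0^x\gamma(I)\,dI .$$
The equation $G_0(x)=\kappa$ therefore has exactly one positive solution $x(P)$, and $G_0>\kappa$ on $(0,x(P))$. This zero is simple, so $x(P)$ is continuous on $[P_1,P_2]$.

A first excited mode has radial weight $te^{-t}dt$. Its spectral factors differ from those of the ground mode by $O(\hbar\Omega)$. Thus, uniformly in $P$,
$$G_1=\frac1x\int_0^x\ln\Big(\frac xI\Big)\gamma(I)\,dI+O(\hbar\Omega)=\frac1x\int_0^xG_0(x')\,dx'+O(\hbar\Omega).\tag{19}$$
At $x=x(P)$, this running average exceeds $\kappa$ by an amount that is continuous and positive on $[P_1,P_2]$, and independent of $\Omega$. For small $\Omega$ we obtain $G_1>\kappa$, which no steady state permits. ∎

The sign of $Q$ has a simple form in terms of the absorption-weighted average at the cut-off. Since $\langle v\rangle=1+\kappa/\alpha_0$ and $Q=-\alpha_0\langle h(v-1)\rangle$ at threshold,
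$$Q>0\iff\frac\kappa{\alpha_0+\kappa}<-\frac{{\rm Cov}(h,v)}{\langle h\rangle\langle v\rangle}.\tag{20}$$
Identical molecules and balanced pumps give $Q<0$.

For weak excitation and narrow disorder, the right side of (20) is approximately $k_0k_p\sigma^2$. Here $k_0$ and $k_p$ are the magnitudes of the slope of $\ln e$ at the cut-off and at the pump. The mirror transmission, round-trip time and absorption time quoted in [7] give $\kappa/\alpha_0\approx0.06$. The example of chapter 3 has $k_0k_p\approx(k_BT)^{-2}$, so a width $\sigma\gtrsim50\ {\rm cm}^{-1}$ would suffice.

This number is only an estimate, since it omits Förster transfer, the finite pump spot and frozen orientations. For isotropic dipoles and parallel polarizations of pump and mode, for instance, orientation multiplies $\langle hv\rangle/\langle h\rangle\langle v\rangle$ by
$$\frac{\langle\cos^6\vartheta\rangle\langle\cos^2\vartheta\rangle}{\langle\cos^4\vartheta\rangle^2}=\frac{25}{21},$$
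which roughly doubles the required $\sigma$. Theorem 4(c) thus offers a possible alternative to thermo-optic broadening as the origin of the wide spot in [7]. It does not establish what happened in that experiment.

## 5. Conclusion

We have derived conditions for photon thermalization in a solid host without assuming that the ensemble spectra obey the Kennard–Stepanov law. At zero loss, the spread of the photon fugacities is at most $\theta$ times that of the pump fugacities, and this is optimal. When all molecules couple to the ground mode and the loss is small, a stable condensate with a cloud at the host temperature exists above $P_c$, for any disorder and any Förster rates. It grows continuously if $D<0$ and has a minimum size close to $\sqrt{D/\kappa}$ if $D>0$.

In a harmonic trap, (20) decides whether the onset is discontinuous. In a shallow trap with the usual blue pump, a discontinuous onset excludes a pure ground-mode condensate above threshold. Balancing the pump removes the excess temperature due to disorder and restores a continuous onset, which could be tested by changing the pump spectrum on a single sample.

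We have not proved that the third steady state in Theorem 3 is stable, nor determined which modes are occupied after the jump in Theorem 4. Photobleaching, thermo-optic shifts and intermode coherence lie outside the model.
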